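\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KR}{\mathcal R}
\newcommand{\nai}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\sD}{\mathsf D}
\newcommand{\DD}{\mathbb D}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ep}{\epsilon}
\newcommand{\Cup}{{\cup}}
\newcommand{\Cap}{{\cap}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\cyc}{cyc}

\title{Naive Khovanov-Rozansky complexes for arbitrary tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Webster showed that the Khovanov-Rozansky matrix factorization of a web
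without oriented cycles can be replaced by a module which does not depend on
the potential. We remove the hypothesis on cycles. For each orientation of
$2n$ boundary points we construct $n!$ Cohen-Macaulay modules, independent of
the potential, which generalize Soergel bimodules. The factorization of every
web is a direct sum of shifts of these modules if the potential has degree
greater than $n$, and a summand of such a sum in all cases. We deduce that a
tangle without closed components has a finite complex whose terms do not
depend on the potential. These terms form a triply graded tangle invariant
extending reduced HOMFLYPT homology.
\end{abstract}

\maketitle

The homology theories of Khovanov and Rozansky \cite{KR04,KR05} are built from
matrix factorizations, one for each resolution of a diagram. We call these
resolutions {\bf webs}. The factorization $\KR_p(\Gamma)$ of a web depends on
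a polynomial $p$, and $p=x^{N+1}$ gives $\mathfrak{sl}_N$ homology. Webster
\cite{Web07} arranged the factorizations into a canopolis, so that the pieces
of a diagram can be simplified before they are glued. His main simplification
\cite[Theorem 2.5]{Web07} applies to {\bf acyclic} diagrams, those with no
oriented cycle. There, each $\KR_p(\Gamma)$ is near-isomorphic to an ordinary
module $\nai(\Gamma)$, the {\bf naive module}, which is independent of $p$.
Becker \cite{Bec11} proved the corresponding statement for colored acyclic
webs. For braids the naive modules are Soergel bimodules, whose decomposition
into indecomposables produces a great deal of cancellation, and Webster asked
for similar cancellations in other acyclic diagrams.

Once there is a cycle, the naive module is the wrong object: for a circle it
is $k[x]$, while the homology has dimension $N$. We will show that a fixed
finite list of modules nonetheless accounts for every web. Take $n$ incoming
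and $n$ outgoing endpoints, in any order. To each of the $n!$ ways $w$ of
matching them we attach a Cohen-Macaulay module $B_w$, independent of $p$.
Our main result, Theorem~\ref{main}, says that if $\deg p>n$, then
\emph{for every web $\Gamma$, with or without cycles, $\KR_p(\Gamma)$ is
near-isomorphic to a finite direct sum of shifts of the $B_w$}. In lower
degree it is a summand of such a sum. The list cannot be shortened, since for
$p=x^{N+1}$ and $N\ge n$ the $B_w$ are exactly the indecomposable summands of
webs. For the boundary of a braid they are Soergel's bimodules, and in general
they come from an explicit recursion. The naive modules of acyclic webs also
decompose into the $B_w$, which supplies the cancellations Webster asked for.

The differentials between these modules have to depend on $p$, since
$\mathfrak{sl}_N$ homology depends on $N$. The terms do not. In
Theorem~\ref{tangles} we show that if $T$ has no closed component, then
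$\KR_p(T)$ is homotopy equivalent to a finite complex of shifts of the $B_w$
whose multiplicities are the same for all $p$. These multiplicities are triply
graded isotopy invariants. For an acyclic diagram they are the terms of the
minimal naive complex, and for a long knot they are its reduced HOMFLYPT
homology.

For each fixed $N$, Mackaay and Yonezawa \cite{MY13} identified summands of
webs with projective modules over cyclotomic KLR algebras. That description
changes with $N$, and the point here is to realize the summands by modules
which do not. The stabilization of minimal complexes as $N$ grows was known
for knots by work of Rasmussen \cite{Ras06}, and for rational tangles by work
of Higgins \cite{Hig26}. Abel \cite{Abe17} showed that the HOMFLYPT complex of
\cite{Web07} is not invariant under the IIb move. Ballinger and Conners
\cite{BC26} recently obtained a HOMFLYPT invariant of all oriented tangles by
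attaching a braid which sorts the boundary, so that Soergel bimodules can be
used. We instead construct the analogues of Soergel bimodules for the unsorted
boundary.

The difficulty is to show that closing up two endpoints of a module produces
modules of the same kind. We prove this by working in $\mathfrak{sl}_N$ theory
for very large $N$, where maps of modules are separated by degree from all
other maps. The key estimate comes from finding each indecomposable inside two
webs, one with only clockwise Seifert circles and one with only
counterclockwise ones, and applying Morton's inequality to the pair.

\section{Matrix factorizations}

\subsection{Preliminaries}

Let $k$ be a field of characteristic zero, and let $p\in k[x]$ be monic of
degree $N+1\ge2$ with $p(0)=0$. We draw tangles in the upper half plane. A
{\bf boundary} $\ep$ is a sequence of $n$ signs $+$ (sources) and $n$ signs
$-$ (sinks). Let $X$ and $Y$ be sets of variables of degree $2$ attached to
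the sources and the sinks, and put
\[
S=S_\ep=k[X,Y],\qquad \pi_j=\sum_{x\in X}x^j-\sum_{y\in Y}y^j,\qquad
Z_\ep=S/(\pi_1,\dots,\pi_n).
\]
All the $\pi_j$ vanish in $Z_\ep$. This ring is a reduced complete
intersection, and its components are indexed by {\bf matchings}, that is,
bijections $X\to Y$. A {\bf CM module} is a finitely generated graded
$Z_\ep$-module which is maximal Cohen-Macaulay, or equivalently free over
$k[X]$. The shift $\{j\}$ raises degrees by $j$. The functor
$M^\vee=\operatorname{Ext}^n_S(M,S)\{2n\}$ is an exact duality on CM modules.

Consider $\Z/2$-graded factorizations of $\sum_Xp(x)-\sum_Yp(y)$ on arbitrary
$S$-modules. Let $\sD_p(\ep)$ be their homotopy category modulo totalizations
of short exact sequences. As $S$ is regular, $\sD_p(\ep)$ is equivalent to the
homotopy category of factorizations on projective modules, and maps out of
such a factorization are just homotopy classes \cite[\S3.6]{Pos11}. A morphism
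which is invertible in $\sD_p$ is a near-isomorphism in the sense of
\cite{Web07}: it induces an isomorphism on homology after tensoring with any
projective factorization of the opposite potential.

We regard a $Z_\ep$-module as a factorization concentrated in even parity. If
it has a finite free resolution $R_\bullet$ over $S$, then it is isomorphic in
$\sD_p$ to a factorization on $R_\bullet$, whose differential is that of the
resolution plus maps $R_i\to R_{i+1},R_{i+3},\dots$ \cite{Eis80}. In
particular, finitely generated modules are compact objects.

For $p=x^{N+1}$ we use graded factorizations, with differential of degree
$N+1$, and write $\sD_N$ and $\KR_N$. If $\langle1\rangle$ is the parity
shift, the suspension is $\Sigma=\langle1\rangle\{-N-1\}$. A {\bf shift} of a
factorization may involve both $\{j\}$ and $\langle1\rangle$. We write
$\Hom^*$ for maps of all degrees and both parities.

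\emph{Throughout, $c$ denotes a constant independent of $N$.} It may grow from
line to line, and depends only on finitely many modules and webs which are
chosen before $N$.

\begin{lem}\label{compare}
For finitely generated graded $Z_\ep$-modules $L$ and $M$, the map
$\Hom_S(L,M)\to\Hom^*_{\sD_N}(L,M)$ is bijective in degrees at most $N-c$.
\end{lem}
\begin{proof}
If $R_\bullet$ resolves $L$, the target is the homology of
$\bigoplus_i\Hom_S(R_i,M)\{i(N+1)\}$. Each $\Hom_S(R_i,M)$ lies in degrees at
least $-c$. So in degrees at most $N-c$ only the term $i=0$ is present, and
there are no boundaries. The cycles are the maps which kill the image of
$R_1$.
\end{proof}

Fix finitely many indecomposable modules $B$, distinct up to shift. For large
$N$ they remain indecomposable and distinct in $\sD_N$. Moreover, if a given
finitely generated module $M$ is a sum of shifts of the $B$ in $\sD_N$ for
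large $N$, then it is such a sum as a module. Indeed, the inclusion and
projection of a summand $B\{j\}\langle i\rangle$ are nonzero maps of degrees
$j$ and $-j$. Thus $|j|\le c$, and both are maps of modules. We will quote
these consequences as part of Lemma~\ref{compare}.

\subsection{Webs}\label{webs}

A web is a tangle diagram whose crossings have all been replaced by singular
vertices (wide edges). We normalize $\KR_p(\Gamma)$ by a shift $\{-1\}$ at
each vertex, as in \cite{KR04}, and often write $\Gamma$ for it. The terms of
$\KR_p(T)$ are sums of shifts of webs. Let $\cW_N(\ep)\subset\sD_N(\ep)$
consist of the summands of finite sums of shifts of webs.

The naive module $\nai(\Gamma)$ is, up to the same shift, the polynomial ring
on the edges, modulo the relations that at each vertex the incoming and
outgoing pairs of variables have the same symmetric functions. If $\Gamma$ is
acyclic, this is a CM module, since each vertex is free over its incoming
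variables. In this case $\KR_p(\Gamma)\to\nai(\Gamma)$ is invertible in
$\sD_p$, by the proofs of \cite[Theorems 1.2 and 2.5]{Web07}.

We need a few instances of gluing. Attaching a vertex to two adjacent
endpoints of the same sign is a functor $\Theta$. On modules it is
$k[x_1',x_2']\otimes_{k[x_1,x_2]^{S_2}}(-)\{-1\}$.

Now suppose a source $x$ and a sink $y$ are adjacent in $\ep$, and put
$u=x-y$. Let $\ep'$ be $\ep$ with these two points interchanged and renamed
$x',y'$, and let $\ep''$ be $\ep$ with them deleted. Inserting a small arc
gives functors $\Cup$ and $\Cup'$ from $\sD_p(\ep'')$ to $\sD_p(\ep)$ and
$\sD_p(\ep')$. Each is the tensor product with a polynomial ring in one
variable. Joining $x$ to $y$, and attaching a vertex sideways at $x$ and $y$,
give
\[
\Cap P=\Kos(u;P)\in\sD_p(\ep''),\qquad
VP=\Kos(ut;P[t])\{-1\}\in\sD_p(\ep').
\]
Here $x'=x+t$ and $y'=y+t$, and $\Kos(f;P)=\Sigma P\{\deg f\}\oplus P$ is the
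tensor product of $P$ with the rank one Koszul factorization which has
$d_+=f$ and the appropriate potential. We write $e$ for the endomorphism of
$\Cap P$ given by $x$. Put $U=\Cup'\Cap$, and let $\Cap'$ and $V'$ be the
corresponding functors out of $\sD_p(\ep')$. Since Koszul factorizations are
self-dual, for any potential we have
\begin{equation}\label{adj}
\Hom^*(\Cup P'',P)\cong\Hom^*(P'',\Sigma^{-1}\Cap P\{-2\}).
\end{equation}

We use the following results for $p=x^{N+1}$. The first four are in
\cite[\S\S5--8]{KR04}.
\begin{enumerate}
\item[(a)] Webs are isomorphic to factorizations of finite rank, and
$\cW_N(\ep)$ is a Krull-Schmidt category with finite dimensional $\Hom^*$.
\item[(b)] The complex $\KR_N(T)$ is an isotopy invariant up to homotopy,
after a shift by the power of $\Sigma\{2\}$ given by the writhe. The two-term
complex of a kink is equivalent to a shift of an arc, placed in the position
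of the smoothing.
\item[(c)] For $N\ge2$, the functor $V\Cup$ is a sum of shifts of $\Cup'$, and
$V'V$ is the sum of the identity and shifts of $\Cup\Cap$.
\item[(d)] The homology of a closed web with $s$ Seifert circles lies in
parity $s$, and its graded dimension is the MOY polynomial.
\item[(e)] Both adjoints of gluing a finite rank factorization are given, up
to shift, by gluing its dual \cite{CM16}. In particular $\Cap$ is both left
and right adjoint to $\Cup$, up to shift.
\end{enumerate}
For $P$ of finite rank put $\DD P=\Sigma^n\Hom_S(P,S)\{2n\}$, changing the
sign of one differential to restore the potential. On CM modules
$\DD M=M^\vee$, so $\DD$ fixes arcs and vertices. By (e) it commutes with
gluing, and therefore fixes every web. If $\bar\Gamma$ is the reflection of
$\Gamma$ with its orientation reversed, it follows that
\begin{equation}\label{hom}
\Hom^*(\Gamma,\Gamma')\cong H(\bar\Gamma\cup\Gamma')\langle n\rangle\{n(N-1)\}.
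\end{equation}

Smoothing all vertices of $\Gamma$ leaves a crossingless matching
$\fs(\Gamma)$ and some number $m(\Gamma)$ of circles. The closed web in
\eqref{hom} has
\begin{equation}\label{seifert}
s=m(\Gamma)+m(\Gamma')+\cyc\big(\fs(\Gamma)^{-1}\fs(\Gamma')\big)
\end{equation}
Seifert circles, where $\cyc$ counts the cycles of a permutation. Let
$r(\Gamma)\in\Z/2$ be $m(\Gamma)$ plus the parity of $\fs(\Gamma)$ relative to
a fixed matching. We say an object has {\bf type} $r$ if it is a summand of a
sum of objects $\Gamma\{j\}\langle i\rangle$ with $r(\Gamma)+i=r$. By (d),
\eqref{hom} and \eqref{seifert}, \emph{there are no nonzero even maps between
objects of different types.} Each of $\Cup$, $\Cap$ and $V$ changes types by
an amount depending only on the boundaries. The functors $V$ and $U$ change
them by the same amount, and $\Cap\Cup$ reverses them.

\subsection{Changing the potential}

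To pass between potentials we let the coefficients of $p$ be variables, an
idea from \cite{KR05} and \cite{Kra10}. The {\bf equivariant} potential is
$x^{N+1}+a_Nx^N+\dots+a_1x$, with $\deg a_i=2(N+1-i)$. The {\bf generic}
potential is $a_dx^d+\dots+a_1x$. For the latter we use two gradings: $a_i$
has horizontal degree $2$ and internal degree $-2i$, the differential has
degrees $1$ and $0$, and $\Sigma$ and $\{1\}$ shift the two gradings. In both
cases a module $M$ stands for $M\otimes k[a]$.

\begin{lem}\label{lift}
Let $P$ and $P'$ be equivariant factorizations of finite rank, with reductions
$\bar P,\bar P'$ in $\sD_N$. If $\Hom^*(\bar P,\bar P')$ lies in one parity,
then $\Hom^*(P,P')$ lies in the same parity and maps onto it. A map whose
reduction is invertible is invertible.
\end{lem}
\begin{proof}
The Hom complex is free over $k[a]$ and bounded below. Restore the variables
one at a time. In the long exact sequence, $a_i$ acts surjectively on the
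homology in the other parity, which therefore vanishes. Surjectivity follows
from the same sequence. For the last claim, a graded free factorization which
is bounded below is equivalent to one whose rank is the dimension of its
homology modulo all the variables. Apply this to the cone.
\end{proof}

The last argument also shows that equivariant webs, and the objects $\Cap M$
for modules $M$ which lie in $\cW_N$, are equivalent to factorizations of
finite rank.

\begin{lem}\label{generic}
Let $M,M'$ be finitely generated graded $Z_\ep$-modules, and let $E(M,M')$ be
$\Hom^*(M,M')$ for the generic potential with $d=n$. Then $E(M,M')$ lies in
horizontal degrees at least $0$, and its part in degree $0$ is
$\Hom_S(M,M')$. For the generic potential with $d\ge n$, and for the
equivariant potential with $N\ge n$, we have
\[
\Hom^*(M,M')\cong E(M,M')\otimes k[a_{n+1},a_{n+2},\dots],
\]
compatibly with composition.
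\end{lem}
\begin{proof}
The first claim follows as in Lemma~\ref{compare}, with $R_i$ in horizontal
degree $-i$. For the second, each $\pi_i$ with $i>n$ lies in
$(\pi_1,\dots,\pi_n)$. So an $S$-linear translation of $a_1,\dots,a_n$ turns
the potential into $\sum_{j\le n}a_j\pi_j$. It preserves the modules
$M\otimes k[a]$.
\end{proof}

\section{Summands of webs}

\subsection{Moving the boundary}

We start with the boundary of a braid. By Soergel's theorem \cite{Soe07}, the
naive modules of braid-like webs on $n$ strands have exactly $n!$
indecomposable summands up to shift. Each can be normalized to be self-dual,
and is then a summand of the web of a reduced word.

\begin{lem}\label{braid}
If $\ep$ is $+^n-^n$ or $-^n+^n$, then for every $N\ge1$ the Soergel bimodules
generate $\cW_N(\ep)$ under sums, summands and shifts.
\end{lem}
\begin{proof}
Let $\mathcal S$ be the category they generate. We show that each web $\Gamma$
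lies in $\mathcal S$, by induction on its number of vertices. Replace the
vertices by crossings to obtain a descending diagram $D$. This is isotopic to
a braid together with split unknots, so $\KR_N(D)$ is equivalent to a complex
over $\mathcal S$. It is also an iterated cone of one shift of $\Gamma$ and
shifts of smaller webs. Hence $\Gamma$ is homotopy equivalent to a complex
over $\mathcal S$, and so is a summand of its term in degree zero.
\end{proof}

For the rest of this section $N$ is large. Fix an adjacent pair $x,y$ as in
Section~\ref{webs}. We have
\[
\Hom^*(\Cup P,\Cup P_1)=\Hom^*(P,P_1)\otimes k[z]/(z^N),
\]
so $\Cup$ takes distinct indecomposables to distinct indecomposables. Call an
object of $\cW_N(\ep)$ or $\cW_N(\ep')$ a {\bf cup object} if it is in the
image of $\cW_N(\ep'')$ under $\Cup$ or $\Cup'$. The next lemma is a simple
case of the bijections of Chuang and Rouquier \cite{CR08}.

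\begin{lem}\label{bijection}
If $P\in\cW_N(\ep)$ is indecomposable and not a cup object, then
$VP=P'\oplus G$, where $G$ is a cup object and $P'$ is indecomposable and not
a cup object. The assignment $P\mapsto P'$ is a bijection, with inverse given
by $V'$, and it preserves self-duality.
\end{lem}
\begin{proof}
By (c), $V$ and $V'$ preserve cup objects and are inverse to each other modulo
cup objects. The claims follow from the Krull-Schmidt property and the fact
that $V$ commutes with $\DD$.
\end{proof}

\subsection{Counting Seifert circles}

Let $\lambda(\Gamma)$ be the number of arcs of $\fs(\Gamma)$ which point from
right to left.

\begin{lem}\label{morton}
Every nonzero map between $\Gamma$ and $\Gamma'$, in either direction, has
degree at least
\[
\big(\lambda(\Gamma)-m(\Gamma)-\lambda(\Gamma')-m(\Gamma')\big)N-c.
\]
\end{lem}
\begin{proof}
The MOY polynomial of a closed web with $s$ Seifert circles is $f(q^N,q)$,
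where $f(a,q)$ is a $\Z[q^{\pm1}]$-linear combination of framed HOMFLYPT
polynomials of diagrams with those same Seifert circles. By Morton's
inequality \cite{Mor86}, the exponents of $a$ in such a polynomial lie between
$-s$ and $s$. So by (d) and \eqref{hom}, our maps have degree at least
$(n-s)N-c$, with $s$ as in \eqref{seifert}.

Consider a cycle made of $l$ arcs of $\fs(\Gamma)$ and $l$ arcs of
$\fs(\Gamma')$. The two arcs at its leftmost point have the same direction.
Thus the cycle contributes at most $l-1$ to
$\lambda(\Gamma)-\lambda(\Gamma')$. Summing over cycles gives
$\cyc\le n-\lambda(\Gamma)+\lambda(\Gamma')$, as required.
\end{proof}

\begin{prop}\label{positive}
For large $N$, the category $\cW_N(\ep)$ has exactly $n!$ indecomposables up
to shift. Each has a self-dual shift, and nonzero maps between self-dual
indecomposables have degree at least $-c$.
\end{prop}
\begin{proof}
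Choose a chain of boundaries from $+^n-^n$ to $-^n+^n$ which passes through
$\ep$, in which each of the $n^2$ steps replaces an adjacent $+-$ by $-+$. We
induct on $n$, the case $n=0$ being clear. At each step, $(n-1)!$
indecomposables $\Cup P''$ disappear, $(n-1)!$ indecomposables $\Cup'P''$
appear, and the others are matched by Lemma~\ref{bijection}. With
Lemmas~\ref{compare} and~\ref{braid}, this gives the count and the
self-duality. It also arranges the self-dual indecomposables, taken up to
parity, into \emph{threads} running along the chain.

We add the following claim to the induction. Each self-dual indecomposable $P$
is a summand of two webs $\Gamma_+$ and $\Gamma_-$, taken from a finite list
independent of $N$, such that
\begin{equation}\label{twowebs}
\lambda(\Gamma_+)-m(\Gamma_+)=\lambda(\Gamma_-)+m(\Gamma_-).
\end{equation}
Write $\lambda(P)$ for the common value.

At a step of the chain, $V$ preserves $\lambda-m$. Indeed, if $\fs(\Gamma)$
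joins $x$ to $y$, then $V$ closes this rightward arc into a circle and adds a
leftward arc. Otherwise it merges two arcs and adds a leftward one, and
$\lambda$ is unchanged in each of the three relative positions of the two
arcs. By reflection, $V'$ preserves $\lambda+m$.

Give each thread two integers $b$ and $b'$. Let $b=0$ if it starts at
$+^n-^n$, and $b=\lambda(P'')+1$ if it starts with $\Cup'P''$. Let $b'=n$ if
it ends at $-^n+^n$, and $b'=\lambda(P'')$ if it ends with $\Cup P''$. The
first member of the thread is a summand of a web with $\lambda-m=b$, and the
last is a summand of a web with $\lambda+m=b'$. Applying $V$ to the former and
$V'$ to the latter, we find every member of the thread in a web $\Gamma_+$
with $\lambda-m=b$ and in a web $\Gamma_-$ with $\lambda+m=b'$. There is then
a nonzero map $\Gamma_+\to\Gamma_-$ of degree zero, so $b\le b'$ by
Lemma~\ref{morton}. But summing over all threads gives
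\[
\sum(b-b')=n^2\,(n-1)!-n\cdot n!=0.
\]
Hence $b=b'$ for every thread, which proves \eqref{twowebs}.

Finally, given $P$ and $P_1$ with $\lambda(P)\ge\lambda(P_1)$, apply
Lemma~\ref{morton} to the web $\Gamma_+$ of $P$ and the web $\Gamma_-$ of
$P_1$.
\end{proof}

\subsection{A Lefschetz property}

The {\bf multiplicity spaces} of an object $G$ are the graded spaces
$\Hom^*(P,G)$ modulo the radical of the category, for $P$ a self-dual
indecomposable. A map is a split injection exactly when it is injective on
these spaces. Our next lemma is a weak form of hard Lefschetz. Its proof is in
the spirit of the use of Rouquier complexes by Elias and Williamson
\cite{EW14}.

\begin{lem}\label{lefschetz}
If $P\in\cW_N(\ep)$ is a self-dual indecomposable, then $e$ is injective on
the multiplicity spaces of $\Cap P$ in degrees less than $-c$.
\end{lem}
\begin{proof}
If $P=\Cup P''$, then
$\Cap P=P''\otimes k[e]/(e^N)\langle1\rangle\{1-N\}$ and the claim is clear.
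Otherwise write $VP=P'\oplus G$ as in Lemma~\ref{bijection}. Attaching the two
sideways crossings gives maps
\[
\alpha:UP\{1\}\to VP,\qquad \beta:VP\to UP\{-1\}.
\]
On the modules of a single crossing, $\alpha$ is multiplication by $t=x'-e$
and $\beta$ is the projection. Hence $\beta\alpha=t$, and the cone of $\alpha$
is $P\{-1\}$, with $x',y'$ acting as $x,y$.

Applying $\Cap'$ turns either crossing into a kink. So by (b), $\Cap'\alpha$
is a split surjection and $\Cap'\beta$ is a split injection. By (e), the
inclusion $G\to VP$ therefore factors through $\alpha$, and the projection
$VP\to G$ factors through $\beta$. It follows that the component
$\alpha_G:UP\{1\}\to G$ is a split surjection which factors through $t$. Let
$C$ be its kernel. Then $P\{-1\}$ is the cone of a map $C\to P'$.

Suppose $e$ kills a nonzero element of degree $j$ in the multiplicity space of
$P''$ in $\Cap P$. The multiplicity spaces of $UP$ are those of $\Cap P$, and
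$x'$ acts on them by zero. So $t$, and hence $\alpha_G$, kills the
corresponding element. Thus $C$ has a summand $\Cup'P''\{j+1\}$, up to parity.
If $C\to P'$ vanished on this summand, a shift of it would be a summand of
$P$, and $P$ would be a cup object. So there is a nonzero map
$\Cup'P''\to P'$ of degree $j+1$, and $j\ge-c$ by Proposition~\ref{positive}.
\end{proof}

\section{Naive modules}

\subsection{Closing an arc}

Call a boundary $\ep$ {\bf good} if there is a finite list of CM modules
which, for every $N\ge1$, lie in $\cW_N(\ep)$, generate it under sums,
summands and shifts, and have types independent of $N$. By Lemma~\ref{braid},
$+^n-^n$ is good. We will show that all boundaries are.

For good $\ep$, let $\cB(\ep)$ be the category of modules generated by the
list under sums, summands and grading shifts. By Lemma~\ref{compare}, it
consists of all finitely generated graded $Z_\ep$-modules which lie in
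$\cW_N(\ep)$ for large $N$. In particular it is closed under $\Theta$, and
$\Cup\cB(\ep'')\subset\cB(\ep)$ when $\ep''$ is also good. By
Lemma~\ref{compare} and Proposition~\ref{positive}, $\cB(\ep)$ has $n!$
indecomposables up to shift, and each has a self-dual shift.

Fix an adjacent pair $x,y$, in either order. Let $X''=X\setminus\{x\}$ and
\[
\psi=\prod_{z\in X''}(y-z).
\]
Then $u\psi=0$ in $Z_\ep$, and $Z_\ep/(u)=Z_{\ep''}[e]$. For a CM module $M$
define
\begin{gather*}
K(M)=\ker u,\qquad Q(M)=M/\ker\psi,\qquad F(M)=\ker\psi/uM,\\
\mu(M)=(\ker\psi)[t]\big/ut\,M[t],
\end{gather*}
where the kernels are taken in $M$. The first three are
$Z_{\ep''}[e]$-modules. The last is a $Z_{\ep'}$-module, via $x'=x+t$ and
$y'=y+t$, and there is an exact sequence
\begin{equation}\label{mu}
0\to uM\to\mu(M)\to\Cup'F(M)\to0.
\end{equation}
None of these constructions involves $p$.

\begin{prop}\label{structure}
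Suppose $\ep$ and $\ep''$ are good, and $M\in\cB(\ep)$ is indecomposable. Then
$K(M)\cong K'[e]$ and $Q(M)\cong Q'[e]$ for some $K',Q'\in\cB(\ep'')$. For
every $N$, both $K'$ and $Q'$ have the type opposite to that of $\Cap M$. The
modules $F(M)$ and $\mu(M)$ are CM modules for $\ep''$ and $\ep'$.
\end{prop}
\begin{proof}
We may assume $M$ is self-dual. Write $K=K(M)$ and
\[
J(M)=\Sigma^{-1}\Cap M\{-2\}=\Cap M\langle1\rangle\{N-1\}.
\]
There is an inclusion of factorizations $K\to J(M)$. For a finitely generated
graded $Z_{\ep''}$-module $L$ we have $\Hom_S(\Cup L,M)=\Hom_{S_{\ep''}}(L,K)$.
So by \eqref{adj} and Lemma~\ref{compare},
\begin{equation}\label{window}
\Hom_{S_{\ep''}}(L,K(M))\to\Hom^*(L,J(M))
\quad\text{is bijective in degrees}\le N-c.
\end{equation}
This does not use that $M$ is CM. Taking $L=Z_{\ep''}$, we recover $K(M)$ in
low degrees from $J(M)$.

\emph{The module $K$.} For large $N$, the object $J(M)$ is a sum of shifts
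$B\{j\}\langle i\rangle$ of self-dual indecomposables $B\in\cB(\ep'')$. By
\eqref{window}, those with $j\le N/2$ have $i=0$. By Lemma~\ref{lefschetz},
$e$ is injective on the multiplicity spaces in this range. Choose
$K'\in\cB(\ep'')$ and a map $K'\to J(M)$ which identifies the multiplicity
spaces of $K'$ with a complement to the image of $e$ in degrees at most $N/2$.
By \eqref{window} it comes from a map of modules $K'\to K$, which extends to
$\kappa:K'[e]\to K$. The composite $K'[e]\to J(M)$ is bijective on
multiplicity spaces in degrees at most $N/2$. Applying
$\Hom^*(Z_{\ep''},-)$, we see that $\kappa$ is bijective in degrees at most
$N/2-c$.

Now $K$ has a finite presentation over $S_{\ep''}[e]$ which does not depend on
$N$. Comparing minimal generators shows that $K'$ has no summand $B\{j\}$ with
$c<j\le N/2-c$. Discard the summands with larger $j$. Then $\kappa$ is still
bijective in degrees at most $N/2-c$, while the generators of its source and
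the generators and relations of its target have degree at most $c$. So
$\kappa$ is an isomorphism once $N$ is large. We have also shown:
\begin{itemize}
\item[$(*)$] the map $K\to J(M)$ is an isomorphism, apart from summands
$B\{j\}\langle i\rangle$ of its source and target with $j>N/3$.
\end{itemize}
In particular $K'$ has the type of $J(M)$, which is opposite to that of
$\Cap M$. Types of modules are independent of $N$, so this holds for all $N$.

\emph{The module $M/K$ is CM.} Let $\bar M=M/X''M$. Tensor $(*)$ with the
Koszul complex on $X''$. This sequence is regular on $M$, on $K$ and on each
$B$, so we obtain the map $K/X''K\to J(\bar M)$, with each error term $B$
replaced by $B/X''B$. Apply $\Hom^*(Z_{\ep''},-)$ and use \eqref{window} for
$\bar M$. We find that $K/X''K\to K(\bar M)$ is bijective in degrees at most
$N/3-c$. Since $N$ is arbitrary, it is bijective. Hence $M/K$ is free over
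$k[X'']$, and its reduction modulo $X''$ is $\bar M/K(\bar M)\cong u\bar M$.
This is a submodule of the free $k[x]$-module $\bar M$. So $M/K$, which is
$uM$ up to shift, is free over $k[X]$.

\emph{The remaining modules.} Dualizing $0\to K\to M\to M/K\to0$ now gives an
exact sequence of CM modules
\[
0\to(M/K)^\vee\to M\to K'^\vee[e]\to0.
\]
The element $\psi$ kills the first term. It is injective on the last, where it
acts as a monic polynomial in $e$. Thus the first term is $\ker\psi$, and
$Q(M)\cong K'^\vee[e]$. Up to grading shifts, $Q'=K'^\vee$ has the same
summands as $K'$, and hence the same type. The module $F(M)$ is a quotient of
one CM module by another, so it has depth at least $n-1$. It is killed by
$\psi$, so it is finite over $Z_{\ep''}$. Thus it is CM, and so is $\mu(M)$ by
\eqref{mu}.
\end{proof}

From these modules we can rebuild $\Cap M$ and $VM$.

\begin{lem}\label{triangles}
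Let $M$ be as in Proposition~\ref{structure}, and write $K,Q,F$ for
$K(M),Q(M),F(M)$. For any potential, including the equivariant and generic
ones, there are distinguished triangles
\begin{gather}
\Sigma^{-1}Q\to\Sigma K\{2\}\oplus F\to\Cap M\to Q,\label{tri1}\\
\Sigma^{-1}Q[t]\to\Sigma K[t]\{4\}\oplus\mu(M)\to VM\{1\}\to Q[t].\label{tri2}
\end{gather}
The endomorphism $e$ acts on \eqref{tri1}, preserving the summand
$\Sigma K\{2\}$.
\end{lem}
\begin{proof}
The factorization $\Cap M=\Sigma M\{2\}\oplus M$ has a subfactorization
$A=\Sigma M\{2\}\oplus\ker\psi$, with quotient $Q$. In turn $A$ contains
$\Sigma K\{2\}$, and the quotient maps onto $F$ with contractible kernel. All
these maps commute with $e$. It remains to show that the connecting map
$g:F\to\Sigma^2K\{2\}$ vanishes in $\sD_p(\ep'')$. Since $F$ is compact and
$K=K'[e]$, we may write $g$ as a polynomial in $e$ with coefficients in
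$\Hom^*(F,K')$. It satisfies $eg=ge_F$, where $e_F$ is the action of $e$ on
$F$. If $g\neq0$, the left side has larger degree in $e$ than the right. So
$g=0$.

The second triangle is obtained in the same way, from the subfactorization
$\Sigma M[t]\{4\}\oplus(\ker\psi)[t]$ of $\Kos(ut;M[t])$. Here $t$ plays the
part of $e$, since $K[t]\cong(\Cup'K')[t]$ and $\mu(M)$ is finite over
$S_{\ep'}$.
\end{proof}

\begin{prop}\label{good}
Every boundary is good. If $M\in\cB(\ep)$, then $F(M)\in\cB(\ep'')$ and
$\mu(M)\in\cB(\ep')$, and the map $\Cap M\to Q(M)$ is zero in $\sD_p$ for
every $p$.
\end{prop}
\begin{proof}
By induction on $n$, and since $+^n-^n$ is good, it is enough to assume that
$\ep$ and $\ep''$ are good and prove that $\ep'$ is. Let $M\in\cB(\ep)$ be
indecomposable and let $N\ge1$. The object $Q[t]$ is a sum of grading shifts
of $\Cup'Q'$. By Proposition~\ref{structure}, its type is opposite to that of
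$UM$, and hence to that of $VM$. So the last map in \eqref{tri2} vanishes in
$\sD_N$, and
\[
VM\{1\}\oplus\Sigma^{-1}Q[t]\cong\Sigma K[t]\{4\}\oplus\mu(M).
\]
Both $\mu(M)$ and $VM$ are compact. Therefore $\mu(M)$ lies in $\cW_N(\ep')$
and has the type of $VM$. Likewise $VM$ is a summand of a finite sum of shifts
of $\mu(M)$ and $\Cup'K'$.

Apply a second Reidemeister move at $x',y'$ to any web with boundary $\ep'$.
The web is then homotopy equivalent to a complex whose terms are sums of
shifts of $V\Gamma$ and $U\Gamma$, for webs $\Gamma$ with boundary $\ep$, and
so it is a summand of one term. Hence the modules $\mu(M)$ and $\Cup'B$, for
indecomposable $M\in\cB(\ep)$ and $B\in\cB(\ep'')$, generate $\cW_N(\ep')$.
Thus $\ep'$ is good and $\mu(M)\in\cB(\ep')$.

In the same way the last map in \eqref{tri1} vanishes in $\sD_N$, which shows
that $F(M)\in\cB(\ep'')$. All maps from $\Cap M$ to $Q'$ in $\sD_N$ are odd,
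so by Lemma~\ref{lift} the map $\Cap M\to Q$ also vanishes for the equivariant
potential. Specializing gives the claim for every $p$.
\end{proof}

\subsection{Arbitrary webs}

Draw a matching $w$ as a chord diagram, and let $\ell(w)$ be the number of
pairs of chords which cross. The {\bf rank} of a CM module at $w$ is its
generic rank on the corresponding component of $Z_\ep$.

\begin{thm}\label{main}
Let $\ep$ be any boundary with $n$ sources. There are indecomposable self-dual
CM modules $B_w$, indexed by the $n!$ matchings and independent of $p$, with
the following properties. Here $p$ is any monic polynomial of degree
$N+1\ge2$, and $\Gamma$ is any web with boundary $\ep$.
\begin{enumerate}
\item The module $B_w$ has rank $1$ at $w$, and rank $0$ at every $v\neq w$
with $\ell(v)\ge\ell(w)$.
\item In $\sD_p$, the factorization $\KR_p(\Gamma)$ is a summand of a finite
sum of shifts of the $B_w$, and each $B_w$ is a summand of a finite sum of
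shifts of webs.
\item If $N\ge n$, there is a near-isomorphism from $\KR_p(\Gamma)$ to a
finite sum of shifts of the $B_w$. If moreover $p=x^{N+1}$, the $B_w$ are
indecomposable in $\sD_N$ and distinct up to shift.
\item If $\Gamma$ is acyclic, the module $\nai(\Gamma)$ is a direct sum of
grading shifts of the $B_w$.
\end{enumerate}
\end{thm}
\begin{proof}
The $B_w$ will be the self-dual indecomposables of $\cB(\ep)$. We label them
by induction on $n$ and $\ell(w)$, starting from $k$ for the empty boundary.
If $w$ joins two adjacent points, apply $\Cup$ to the module of the remaining
matching. Otherwise, by looking at a shortest chord, we find two adjacent
points whose chords cross. Interchanging them gives a matching $w'$ with
$\ell(w')=\ell(w)-1$.

If the two points have the same sign, consider $\Theta B_{w'}$. Its rank at
$v$ is the sum of the ranks of $B_{w'}$ at $v$ and at $v$ with the two points
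interchanged. If they have opposite signs, consider $\mu(B_{w'})$. By
\eqref{mu}, it has the same rank as $B_{w'}$ at each matching which does not
join the two points. The rest of its support comes from $F(B_{w'})$. This is
supported on matchings obtained from those in the support of $B_{w'}$ by
closing an arc, which does not increase $\ell$. An interchange of adjacent
points changes $\ell$ by at most $1$. So in both cases we have a module in
$\cB(\ep)$ with the ranks required in (1). Let $B_w$ be the self-dual shift of
its unique indecomposable summand with nonzero rank at $w$. By (1), these $n!$
modules are distinct up to shift, so they are all the indecomposables of
$\cB(\ep)$.

For $p=x^{N+1}$, statement (2) is Proposition~\ref{good}. In either half of
the statement we may keep only summands of one type. Then the inclusion and
the retraction lift to the equivariant potential by Lemma~\ref{lift}, and the
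composite of the lifts is invertible. Specializing proves (2) for every $p$.

Now let $N\ge n$. By Lemma~\ref{generic}, the equivariant ring $\End^*(B_w)$
maps onto $\End_S(B_w)$. The kernel is the ideal $I$ generated by
$a_{n+1},\dots,a_N$ and the part of $E$ in positive horizontal degree. Since
$\bigcap_jI^j=0$, it contains no nonzero idempotent. So the finite dimensional
algebra of even degree zero endomorphisms is local. By Lemma~\ref{lift}, the
corresponding algebra in $\sD_N$ is a nonzero quotient of it, and $B_w$ is
indecomposable in $\sD_N$. An isomorphism in $\sD_N$ between shifts of $B_v$
and $B_w$ lifts to the equivariant potential, and then reduces modulo the
analogous ideal to an isomorphism of modules. Hence $v=w$. By (2) and the
Krull-Schmidt property, $\KR_N(\Gamma)$ is a sum of shifts of the $B_w$. This
isomorphism lifts and specializes as before. Since $\KR_p(\Gamma)$ is
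projective, it is represented by a morphism of factorizations, which proves
(3).

Finally, if $\Gamma$ is acyclic, then $\nai(\Gamma)$ lies in $\cW_N(\ep)$ for
all $N$, and hence in $\cB(\ep)$.
\end{proof}

\begin{remark}
The bound $N\ge n$ is needed for the second claim of (3). If $N<n$, the
potential $\pi_{N+1}$ is one of the defining equations of $Z_\ep$, so the
largest Soergel bimodule is zero in $\sD_N$. We do not know whether the first
claim of (3) always holds for $N<n$.
\end{remark}

\begin{remark}
Acyclic webs do not produce all the $B_w$. Suppose the signs of $\ep$
alternate, and label the regions of a web by winding numbers. In an acyclic
web no interior region is a local extremum, so only the two boundary values
occur. A vertex would require three, so the web is a crossingless matching.
For $n=3$ this gives five of the six modules. (For a $6$-valent vertex in the
$\mathfrak{gl}_N$ web category and its categorification, see \cite{GKWZ26}.)
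\end{remark}

\section{HOMFLYPT homology}

When $T$ is acyclic, the terms of the naive complex $\nai(T)$ are independent
of $p$. The number of summands in a web with cycles grows with $N$, but we now
show that this growth cancels in the complex of a tangle. Recall that a
complex over a Krull-Schmidt category is {\bf minimal} if its differential
lies in the radical. Every bounded complex is homotopy equivalent to a minimal
one, which is unique up to isomorphism.

\begin{thm}\label{tangles}
Let $T$ be a tangle diagram with no closed component. There are finite
dimensional triply graded vector spaces $H_w(T)$ with the following
properties.
\begin{enumerate}
\item For every monic $p$ of degree at least $2$, the complex $\KR_p(T)$ is
homotopy equivalent over $\sD_p$ to a complex whose $l$th term is
\[
\bigoplus_{w,i,j}H_w^{i,j,l}(T)\otimes\Sigma^jB_w\{i\}.
\]
\item For $p=x^{N+1}$ and large $N$ this complex is minimal. After a shift by
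the writhe, $H_w(T)$ is an isotopy invariant.
\item If $T$ is acyclic, the $H_w(T)$ lie in degree $j=0$ and are the
multiplicities in the minimal form of $\nai(T)$. Isotopic acyclic diagrams
have homotopy equivalent naive complexes.
\item If $T$ is a long knot, its single space $H_w(T)$ is the reduced HOMFLYPT
homology, up to a linear change of gradings.
\end{enumerate}
\end{thm}

We follow Bar-Natan's scanning procedure \cite{BN07}, with the triangle
\eqref{tri1} in place of delooping. Present $T$ as a sequence of cups, caps,
and crossings between adjacent endpoints of the same sign. We work with the
generic potential of degree $d\ge2$, where $d$ is at least the largest value
of $n$ which occurs.

Let $\cE(\ep)$ be the category of finite sums of objects $\Sigma^jB_w\{i\}$.
By Lemma~\ref{generic} it is Krull-Schmidt with finite dimensional Hom spaces,
so idempotents split in its bounded homotopy category $K^b(\cE)$. By
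Lemmas~\ref{lift} and~\ref{generic}, there are no nonzero maps between objects
of $\cE$ of different types.

Call a bounded complex $C$ of generic factorizations {\bf negligible} if
$\Hom(B,C)$ is exact for all $B\in\cE$, and if $C$ becomes contractible on
specializing to any monic $p$ with $2\le\deg p\le d$. A {\bf model} of a
complex $C$ is a chain map $\cM\to C$ with $\cM\in K^b(\cE)$ and negligible
cone. Every map from $K^b(\cE)$ to a negligible complex is null-homotopic.
Therefore chain maps lift to models, uniquely up to homotopy, and the
complexes which have models are closed under cones and summands.

\begin{lem}\label{cap}
Let $M\in\cB(\ep)$ be indecomposable, and let $z$ be a variable of $\ep''$.
The two-term complex $e-z:\Cap M\{2\}\to\Cap M$ has a model whose terms are
shifts of $Q'$, $K'$ and two copies of $F(M)$.
\end{lem}
\begin{proof}
We first check that the three-term complex
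\begin{equation}\label{three}
\Sigma^{-1}Q\to\Sigma K\{2\}\oplus F\to\Cap M
\end{equation}
from \eqref{tri1} is negligible. Let $B\in\cE(\ep'')$ be indecomposable. By
\eqref{adj}, $\Hom(B,\Cap M)$ vanishes unless $B$ has the type of $\Cap M$,
and in that case $\Hom(B,Q)=0$. So the long exact sequence of \eqref{tri1}
breaks into short exact sequences. After specialization the triangle splits,
by Proposition~\ref{good}.

It follows that the cone of $e-z$ on the first two terms of \eqref{three} maps
to the cone of $e-z$ on $\Cap M$, with negligible cone. On $Q=Q'[e]$ and
$K=K'[e]$, the map $e-z$ is a split injection with cokernels $Q'$ and $K'$.
Cancelling these two injections leaves the required complex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tangles}]
We construct, one step of the presentation at a time, a minimal complex
$\cM\in K^b(\cE)$ with two properties. Its specialization to each monic $p$
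with $2\le\deg p\le d$ is equivalent to $\KR_p$ of the tangle built so far.
And for each arc of that tangle, the difference of its two end variables is
null-homotopic on $\cM$.

For a cup, apply $\Cup$. For a crossing, tensor with the two-term complex
formed by $\Theta$ and the identity. The difference of the variables along
either strand of a crossing is null-homotopic on this complex, using the
differential of the opposite crossing as the homotopy. So both properties
persist.

A cap joins two different arcs, since $T$ has no closed component. Let $z$ be
the other end of the arc which starts at $x$. Then $e-z$ is null-homotopic on
$\Cap\cM$, so $\Cap\cM$ is a summand of the cone of $e-z$. That cone is an
iterated cone of the complexes in Lemma~\ref{cap}. Hence $\Cap\cM$ has a
model, which we take as the new complex. It has the right specializations. The
differences of end variables are null-homotopic on $\Cap\cM$, because $x-y$
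acts there by zero, and so they are null-homotopic on the model. After each
step we pass to the minimal complex.

At each step a term $B_w$ is replaced by a list of modules which does not
depend on $d$, and then some summands are removed. So the shifts $i,j$ in the
final complex $\cM$ are bounded independently of $d$. Take $N$ large compared
with this bound and $d>N$, and specialize to $x^{N+1}$. A component
$\Sigma^jB_v\{i\}\to\Sigma^{j'}B_w\{i'\}$ of the differential can become
invertible only if $v=w$ and $i-j(N+1)=i'-j'(N+1)$. This forces $i=i'$ and
$j=j'$. The component is then a map of modules by Lemma~\ref{generic}, and
would already be invertible by Lemma~\ref{compare}. So the specialization is
minimal.

The multiplicities in $\cM$ can therefore be read off from the minimal complex
of $\KR_N(T)$, for any one large $N$. In particular they are the same for all
large $d$, and we define $H_w(T)$ by them. This proves (1), and with fact (b)
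it proves (2).

If $T$ is acyclic, then $\KR_N(T)\cong\nai(T)$, and by Lemma~\ref{compare} the
minimal form of $\nai(T)$ stays minimal in $\sD_N$ for large $N$. This gives
the first claim of (3). For two isotopic acyclic diagrams, both minimal
complexes lie in degree $j=0$, so the shift in (b) is trivial. The isomorphism
between them comes from maps of modules, again by Lemma~\ref{compare}.

For a long knot the only module is the arc, whose endomorphism ring in $\sD_N$
is $k[x]/(x^N)$. Reduced $\mathfrak{sl}_N$ homology is computed by setting
$x=0$, so it is the multiplicity space of the minimal complex. By
\cite[Theorem 1]{Ras06}, for all large $N$ this is the reduced HOMFLYPT
homology, with its $a$-grading absorbed into the $q$-grading by $a=q^N$.
Comparing with (2) for all large $N$ proves (4).
\end{proof}

\begin{remark}
The hypothesis on closed components cannot be dropped from
Theorem~\ref{tangles}, since the homology of a circle has dimension $N$.
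Theorem~\ref{main} needs no such hypothesis. The invariant of Ballinger and
Conners \cite{BC26} allows closed components. We expect it to be related to
$H_w(T)$ by their sorting braid, but we have not proved this.
\end{remark}

\end{document}
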